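\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}

\title{Optimal stopping with several clocks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the problem $\sup_\tau E[\phi(\tau)]$ when time is a point of $\R_+^d$, that is, when an agent runs $d$ independent Brownian motions at speeds of her choice before stopping. For $d\le 2$, a bounded continuous reward is known to admit an optimal stopping rule. We show that this is false for every $d\ge3$, even if the reward has smooth paths and the agent may randomize at time $0$. We then prove that the obstruction disappears for regular feedback rules: Kurtz's multiple time-change equation has a unique solution, and this solution is strong, as soon as the speeds are bounded below and the equation is elliptic with bounded, locally Lipschitz or Sobolev coefficients. This gives optimal non randomized rules, in every dimension, for Markovian problems with a strongly convex cost of speed.
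\end{abstract}

\noindent\textbf{Keywords:} optimal stopping; stopping point; multiparameter time change; strong solution.\\
\textbf{AMS MSC:} 60G40; 60H10; 93E20.

\section*{Introduction}

This paper is about optimal stopping when each source of randomness has its own clock. We ask the question that Kobylanski and Quenez (2012) treat for a single clock: when does a regular reward admit an optimal stopping rule?

With one clock, very little is needed. El Karoui (1981) obtains an optimal stopping time for upper semicontinuous rewards of class $\mathcal D$. Kobylanski and Quenez only require a non negative family of random variables indexed by stopping times, with finite value, which is upper semicontinuous in expectation. Kobylanski et al.\ (2011) deal in the same spirit with several stopping times of one filtration.

\medskip

Let now $W_1,\dots,W_d$ be independent Brownian motions, and let an agent decide at each instant how fast to run each of them. Her position is a point $t\in\R_+^d$, and her information $\F_t$ is generated by the paths of the $W_k$ on $[0,t_k]$. She chooses a \emph{stopping point}, that is, a random vector $\tau$ with $\{\tau\le t\}\in\F_t$ for all $t$, and receives $\phi(\tau)$. The problem
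\[
v=\sup_\tau E[\phi(\tau)]
\]
comes from the sequential design of experiments. Its theory goes back to Haggstrom (1966), Krengel and Sucheston (1981), Mandelbaum and Vanderbei (1981) and Walsh (1981).

In continuous time, the usual approach has two steps. A compactness argument gives an optimal \emph{randomized} rule (Millet (1985), Mazziotto and Millet (1986)). One must then remove the randomization. For $d=2$, this was done by Dalang (1989) on nonstandard probability spaces and by Nualart (1992) on general ones, under conditional independence assumptions which hold here. For $d\ge3$, index rules solve the bandit problem with additive rewards (El Karoui and Karatzas (1994)), but we know of neither a general existence theorem nor a counterexample.

The same difficulty arises for feedback rules. For a Markovian reward, dynamic programming recommends running the $k$-th clock at a speed $\beta_k(X)$ which depends on the current state. To follow this advice, one has to solve an equation of the form
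\begin{equation}\label{tc}
X_s=x+\sum_{k=1}^d\zeta_kW_k(\tau_k(s))+\int_0^sF(X_r)\,dr,\qquad \tau_k(s)=\int_0^s\beta_k(X_r)\,dr,
\end{equation}
where $x,\zeta_1,\dots,\zeta_d\in\R^n$. These are the multiple time-change equations of Kurtz (1980); see also Ethier and Kurtz (1986), Chapter 6. They are known to have weak solutions, which may use additional randomness. As an ordinary differential equation for $\tau$, (\ref{tc}) has a right-hand side which is only H\"older of order less than $1/2$, however smooth $\beta$ is. Whether the solution is unique and determined by $W$ is the strong uniqueness problem for these equations (see Kurtz (2014)). As far as we know, it has remained open even for smooth coefficients, apart from the case of one clock and from systems with a monotone structure, such as the affine ones of Caballero et al.\ (2017).

\medskip

We answer both questions. Theorem \ref{noopt} gives, for every $d\ge3$, a bounded reward with $C^\infty$ paths for which no stopping point is optimal. Two is therefore the largest number of Brownian clocks for which the one-parameter existence theorem survives.

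Theorem \ref{strong} states that (\ref{tc}) has a unique solution, which is strong, when the $\zeta_k$ span $\R^n$, the speeds are bounded below, and the coefficients are bounded and locally Lipschitz. Sobolev regularity is in fact enough. For uniformly elliptic diffusions, this is the counterpart of It\^o's theorem for the time-change representation.

Theorem \ref{markov} deduces the existence of an optimal non randomized rule, in every dimension, for Markovian problems in which speed has a strongly convex cost.

\medskip

Several ideas are borrowed. The counterexample encodes, in the order structure of $\R^3_+$, a version with values in $\{-1,1\}$ of the equation of Tsirelson (1975). The framework for (\ref{tc}) is Kurtz's. To reach Sobolev coefficients we use a corrector, as in averaging theory, and a change of variable in the manner of Zvonkin (1974). Bounding the linearized equation uniformly along mollifications is a familiar device for It\^o equations with rough coefficients. The deduction of uniqueness from strong existence follows Cherny (2002). The new ingredients are the geometric construction of Section \ref{s2} and the comparison of two clock vectors in Lemmas \ref{fubini}, \ref{second} and \ref{first}.

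\medskip

The order on $\R_+^d$ is coordinatewise, and $t\vee t'$ is the coordinatewise maximum. Letters $t,t'$ denote points of $\R^d_+$, while $r,s$ denote real times. We write $\|\cdot\|_q$ for the norm of $L^q(P)$, and $C$ for a constant which may change from line to line.

\section{First properties}

All filtrations are complete and right continuous. A filtration $(\F_t)_{t\in\R_+^d}$ is \emph{compatible} if, for each $t$, the variables $W_k(t_k)$ are $\F_t$-measurable and the family of processes $(W_k(t_k+\cdot)-W_k(t_k))_{k\le d}$ is independent of $\F_t$. The \emph{natural} filtration of $W$ is compatible. In this section, any compatible filtration may be used. For a stopping point $S$, let $\F_S$ be the $\sigma$-field of events $A$ such that $A\cap\{S\le t\}\in\F_t$ for all $t$.

\begin{definition}
A \emph{strategy} is a continuous nondecreasing family $(\tau(s))_{s\ge0}$ of stopping points with $\tau(0)=0$. A \emph{tactic} is a strategy together with a stopping time $\theta$ of the filtration $(\F_{\tau(s)})_{s\ge0}$.
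\end{definition}

The next two results are classical. We recall the arguments.

\begin{lemma}\label{elem}
Let $S$ and $S'$ be stopping points.
\begin{enumerate}
\item $S\vee S'$ is a stopping point, and so is $S+\alpha$ if $\alpha\in\R^d_+$ is $\F_S$-measurable. If $Y$ is $\F_S$-measurable, then $Y\one_{\{S\le S'\}}$ is $\F_{S'}$-measurable.
\item If stopping points $S^j$ converge a.s., their limit $S^\infty$ is a stopping point. An a.s.\ limit of $\F_{S^j}$-measurable variables $Y^j$ is $\F_{S^\infty}$-measurable.
\item If $(\tau,\theta)$ is a tactic with $\theta<\infty$, then $\tau(\theta)$ is a stopping point, and $\F_{\tau(\theta)}$ contains the events prior to $\theta$.
\item The processes $W_k(S_k+\cdot)-W_k(S_k)$ are independent Brownian motions, independent of $\F_S$.
\end{enumerate}
\end{lemma}

\begin{proof}
Point 1 holds because $S$ and all $\F_S$-measurable variables are $\F_t$-measurable on $\{S\le t\}$. For point 2, write $t'<t$ when all the inequalities between coordinates are strict. If $Y=\lim Y^j$, then
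\[
Y\one_{\{S^\infty<t\}}=\lim_{t'\to t,\;t'<t}\ \limsup_j\,Y^j\one_{\{S^j\le t'\}}
\]
is $\F_t$-measurable, and right continuity concludes. Points 3 and 4 are immediate when $\theta$ and $S$ take countably many values. The general case follows by approximation from above.
\end{proof}

Let $(\mathcal G^k_v)_{v\ge0}$ be the right continuous filtration generated by the $\F_t$ with $t_k=v$. It reveals $W_k$ progressively and the other Brownian motions at once. Clearly $W_k$ is a $\mathcal G^k$-Brownian motion. If $S$ is a stopping point, then $S_k$ is a $\mathcal G^k$-stopping time and $\F_S\subset\mathcal G^k_{S_k}$.

\begin{proposition}\label{sampling}
Let $S\le S'$ be bounded stopping points and set $\Delta_k=W_k(S'_k)-W_k(S_k)$. Then
\begin{equation}\label{os}
E[\Delta_k\,|\,\F_S]=0,\qquad E\big[\Delta_i\Delta_k-\one_{\{i=k\}}(S'_k-S_k)\,\big|\,\F_S\big]=0,
\end{equation}
and, for each $q\ge1$,
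\begin{equation}\label{bdg}
\Big\|\sup_{S_k\le v\le S'_k}|W_k(v)-W_k(S_k)|\Big\|_{2q}^2\le C_q\|S_k'-S_k\|_q .
\end{equation}
\end{proposition}

\begin{proof}
Let $M_t$ be either $W_k(t_k)$ or $W_i(t_i)W_k(t_k)-\one_{\{i=k\}}t_k$. Then $E[M_{t'}|\F_t]=M_t$ for $t\le t'$. If $S\le t'$ takes finitely many values, summing over the events $\{S=t\}$ gives $E[M_{t'}|\F_S]=M_S$. By approximation from above this holds for every bounded $S$ and all large $t'$. Hence $E[M_{S'}|\F_S]=M_S$, which gives (\ref{os}). Inequality (\ref{bdg}) is the Burkholder--Davis--Gundy inequality in $\mathcal G^k$.
\end{proof}

In particular, if $\tau$ is a strategy with bounded speeds, the processes $W_k(\tau_k(s))$ are orthogonal continuous $(\F_{\tau(s)})$-martingales with brackets $\tau_k(s)$.

\section{Non existence of optimal stopping points}\label{s2}

In this section, $(\F_t)$ is the natural filtration, enlarged at time $0$ by an arbitrary $\sigma$-field $\mathcal U$ independent of $W$. Thus the agent may use an initial randomization.

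\begin{theorem}\label{noopt}
Let $d\ge3$. There exists a field $(\phi(t))_{t\in\R_+^d}$, adapted to the natural filtration, with values in $[0,1]$ and $C^\infty$ paths, such that
\[
\sup_{\tau}E[\phi(\tau)]=1\qquad\text{and}\qquad E[\phi(\tau)]<1\ \text{ for every stopping point }\tau .
\]
The supremum is the same over the stopping points reached by tactics.
\end{theorem}

\begin{remark}
By dominated convergence, $E[\phi(\tau^j)]\to E[\phi(\tau)]$ whenever $\tau^j\to\tau$ a.s. The reward therefore satisfies the analogue of every assumption of Kobylanski and Quenez (2012).
\end{remark}

The reward will depend on the first three clocks only. By adding $W_4,\dots,W_d$ to $\mathcal U$, we may and do suppose that $d=3$.

\subsection{Two random strands}

Set $e(u)=2^{u-2}$. We identify $z\in\R^3$ with the time $(e(z_1),e(z_2),e(z_3))$, which preserves the order. For an integer $u\le1$, let $Y^j_u$ be the increment of $W_j$ over $[e(u-1),e(u-\frac12)]$. These variables are independent. We call $Y^j_u$ \emph{visible} at $z\in\mathbb Z^3$ if $u\le z_j$. It is then $\F_{z'}$-measurable whenever $z'_j\ge z_j-\frac12$. Otherwise it is independent of $\F_z$.

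For each integer $k\le-1$, \emph{block} $k$ consists of five points, each with a \emph{signal}:
\[
\begin{array}{c|c|c}
\text{point}&\text{coordinates minus }(2k,2k,2k)&\text{signal}\\ \hline
p_k&(0,0,0)&Y^1_{2k}\\
q_k&(-1,1,1)&Y^2_{2k+1}\\
r_k&(0,0,3)&Y^3_{2k+3}\\
r'_k&(1,0,2)&Y^1_{2k+1}\\
r''_k&(0,1,3)&Y^3_{2k+3}
\end{array}
\]
A signal of block $k$ \emph{fires} if it exceeds a threshold, chosen so that this has probability $2^k$. A point fires when its signal does. We add the two final points $p_0=(0,0,0)$ and $q_0=(-1,1,1)$, which always fire.

Let $\xi_k$ be the sign of $Y^2_{2k}$, which is not a signal. The \emph{path} is the random sequence of points, infinite on the left and ending with $p_0,q_0$, which goes from $p_k$ to $p_{k+1}$ through
\[
p_k,\,q_k,\,r_k,\,p_{k+1}\quad\text{if }\xi_k=-1,\qquad\qquad p_k,\,q_k,\,r'_k,\,r''_k,\,p_{k+1}\quad\text{if }\xi_k=+1 .
\]
Taking every other point splits the path into two \emph{strands}.

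\begin{lemma}\label{geom}
\begin{enumerate}
\item Each strand is increasing.
\item The signal of a point of the path is visible at this point, but not at its neighbours on the path.
\item The signs $\xi_l$, $l\le k$, are visible at all points of block $k$ and at all later points.
\end{enumerate}
\end{lemma}

\begin{proof}
Relative to $(2k,2k,2k)$, we have $p_{k+1}=(2,2,2)$ and $q_{k+1}=(1,3,3)$. Point 1 amounts to
\[
p_k\le r_k\le q_{k+1},\quad q_k\le p_{k+1},\quad p_k\le r'_k\le p_{k+1},\quad q_k\le r''_k\le q_{k+1}.
\]
For point 2, the table shows that $p_k$ and $r'_k$ are strictly ahead of their neighbours in coordinate $1$. The same holds for $q_k$ in coordinate $2$, and for $r_k$ and $r_k''$ in coordinate $3$. For point 3, all points of block $k$ have second coordinate at least $2k$.
\end{proof}

By the Borel--Cantelli lemma, only finitely many signals fire. Each strand contains one of the final points, so it has a first point which fires. Let $\Gamma$ be the set of these two points. Choose $\psi\in C^\infty(\R^3;[0,1])$, supported in $[-\frac14,\frac14]^3$ and equal to $1$ only at the origin. With the above identification, define
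\[
\phi(z)=\sum_{y\in\Gamma}\psi(z-y),
\]
and set $\phi=0$ on the boundary of $\R^3_+$. The paths of $\phi$ are smooth, take values in $[0,1]$, and equal $1$ exactly on $\Gamma$.

\subsection{Proof of Theorem \ref{noopt}}

We first show that the value is $1$, and then that an optimal stopping point would select one strand in an adapted way.

\begin{lemma}\label{value}
The field $\phi$ is adapted, and there are tactics whose expected reward is arbitrarily close to $1$.
\end{lemma}

\begin{proof}
By Lemma \ref{geom}, the event $\{y\in\Gamma\}$ depends only on variables visible at $y$. Hence it belongs to $\F_z$ whenever $\psi(z-y)\neq0$, and $\phi$ is adapted.

Fix $k\le -1$. Go straight to $p_k$, follow the strand of $p_k$ along line segments, and stop at the first point which fires. At each point, the next point of the strand is determined by visible signs, so this is a tactic. It stops in $\Gamma$ unless a signal of a block $l<k$ fires, which has probability at most $4\cdot2^k$.
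\end{proof}

\begin{lemma}\label{colour}
Suppose that a stopping point $\tau$ belongs to $\Gamma$ a.s. Then there are $\F_{p_k}$-measurable signs $\sigma_k\in\{-1,1\}$, $k\le-1$, such that
\begin{equation}\label{tsir}
\sigma_{k+1}=\xi_k\,\sigma_k\quad\text{a.s., for all }k\le-2 .
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1.} We separate the firing indicators from the rest of the noise. Each signal carries the same information as its firing indicator together with an independent uniform variable, namely its conditional quantile given the indicator. Let $\mathcal K$ be generated by these uniform variables, the Brownian bridges over the intervals of the signals, the increments outside these intervals, and $\mathcal U$. The indicators are mutually independent and independent of $\mathcal K$, and the signs $\xi_k$ are $\mathcal K$-measurable. For $z\in\mathbb Z^3$, the $\sigma$-field $\F_z$ is generated by a $\sigma$-field $\mathcal K_z\subset\mathcal K$ and by the indicators visible at $z$.

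For each finite set $S$ of signals, the event that exactly the signals of $S$ fire has positive probability. On this event, $\tau$ coincides with an a.s.\ unique $\mathcal K$-measurable variable $\tau_S$. Since $\{\tau=z\}\in\F_z$, the event $\{\tau_S=z\}$ belongs to $\mathcal K_z$, and it depends on $S$ only through the elements of $S$ which are visible at $z$.

\emph{Step 2.} For a non final point $z$, let $I_z=\{\tau_S=z\}$, where $S$ consists of the signal of $z$ alone. Let $z,z'$ be non final points, and let $S'$ consist of their two signals. Consider the $\mathcal K$-measurable event that $z$ and $z'$ are neighbours on the path. On this event, if exactly the signals of $S'$ fire, then $\Gamma=\{z,z'\}$. Hence exactly one of $\tau_{S'}=z$ and $\tau_{S'}=z'$ holds. By Step 1 and point 2 of Lemma \ref{geom},
\[
\{\tau_{S'}=z\}=I_z,\qquad\{\tau_{S'}=z'\}=I_{z'}\qquad\text{a.s.}
\]
The events $I_z$ therefore hold and fail alternately along the path.

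Set $\sigma_k=1$ on $I_{p_k}$ and $\sigma_k=-1$ elsewhere. The path takes three steps from $p_k$ to $p_{k+1}$ if $\xi_k=-1$, and four if $\xi_k=1$. This gives (\ref{tsir}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{noopt}]
By Lemma \ref{value}, the value is $1$. If $E[\phi(\tau)]=1$, then $\tau\in\Gamma$ a.s.\ and Lemma \ref{colour} applies. Let $\mathcal N_l$ be generated by $\mathcal U$ and by the increments of $W$ after $p_l$. For $l\le-3$,
\[
\sigma_{-1}=(\sigma_{l-1}\xi_{l-1})\;\xi_l\;(\xi_{l+1}\cdots\xi_{-2}).
\]
The first factor is $\F_{p_{l-1}}$-measurable and the last one is $\mathcal N_l$-measurable. The sign $\xi_l$ is centered and independent of $\F_{p_{l-1}}\vee\mathcal N_l$. Hence $E[\sigma_{-1}|\mathcal N_l]=0$. As $l\to-\infty$, the $\mathcal N_l$ increase and generate $\sigma(W)\vee\mathcal U$. Thus $\sigma_{-1}=0$, which is absurd.
\end{proof}

\begin{remark}
What is missing is one bit of information. Let $\sigma_{-1}$ be a fair sign independent of $W$, and define the other $\sigma_k$ by (\ref{tsir}). Each of them is independent of $W$. Revealing $\sigma_k$ when the second clock reaches $e(2k)$ gives a compatible filtration. In that filtration, the first firing point of the strand which contains the $p_k$ with $\sigma_k=1$ is an optimal stopping point. The construction is impossible in the plane, where two incomparable increasing strands cannot exchange their positions.
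\end{remark}

\section{Strong solutions of time-change equations}

We write $b=(\beta,F):\R^n\to\R^d\times\R^n$ for the coefficients of (\ref{tc}).

\begin{definition}
A \emph{solution} of (\ref{tc}) is a strategy $\tau$ of a compatible filtration, together with a continuous $(\F_{\tau(s)})$-adapted process $X$, which satisfy (\ref{tc}). It is \emph{strong} if the filtration is the natural one.
\end{definition}

\begin{theorem}\label{strong}
Suppose that $\zeta_1,\dots,\zeta_d$ span $\R^n$, that $b$ is bounded and continuous, and that $\beta_k\ge\lambda>0$ for all $k$. Suppose moreover that $b\in W^{1,p}_{\rm loc}(\R^n)$ with $p=2n+2$, which holds if $b$ is locally Lipschitz. Then (\ref{tc}) has a strong solution. Every solution, in any compatible filtration, is a.s.\ equal to it.
\end{theorem}

We first treat smooth coefficients. We then show that the solution depends on $b$ in a Lipschitz way, with a constant which involves only the first derivatives of $b$.

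Fix $T,K>0$ and write $\partial_k=\zeta_k\cdot\nabla$. A \emph{trajectory} is a pair $\Lambda=(\tau,\gamma)$ with Lipschitz paths, where $\tau$ is a strategy, $\gamma$ is an $\R^n$-valued $(\F_{\tau(s)})$-adapted process, $\gamma(0)=x$, $|\Lambda'|\le K$ and $\tau'_k\ge\lambda$. Its \emph{state} is $X=\gamma+\sum_k\zeta_kW_k(\tau_k)$. Equation (\ref{tc}) then reads $\Lambda'=b(X)$.

For two trajectories $\Lambda,\tilde\Lambda$ of the same filtration, we set
\[
\delta=\Lambda-\tilde\Lambda=(\delta_1,\dots,\delta_d,\delta^\gamma),\qquad m=\tau\vee\tilde\tau,\qquad M_k=W_k(m_k),
\]
\[
\Delta_k=M_k-W_k(\tau_k),\qquad\tilde\Delta_k=M_k-W_k(\tilde\tau_k),\qquad\bar X=\gamma+\sum_k\zeta_kM_k .
\]
Then $m$ is a strategy, and
\begin{equation}\label{XX}
X=\bar X-\sum_k\zeta_k\Delta_k,\qquad\tilde X=\bar X-\sum_k\zeta_k\tilde\Delta_k-\delta^\gamma .
\end{equation}

\subsection{Smooth coefficients}

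The increments $\Delta_k$ are of order $|\delta|^{1/2}$, which is too large for Gronwall's lemma. After integration in time, however, they are of order $|\delta|$.

\begin{lemma}\label{fubini}
For every bounded continuous function $g$, every $q\ge2$ and every $s\ge0$,
\[
\Big\|\int_0^sg(X_r)\Delta_k(r)\,dr\Big\|_q^2\le\frac{C_q\|g\|_\infty^2}{\lambda}\int_0^s\|\delta(r)\|_q^2\,dr .
\]
The same bound holds for $g(\tilde X)\tilde\Delta_k$.
\end{lemma}

\begin{proof}
Let $J_r=\,]\tau_k(r),m_k(r)]$. Since $X_r$ is $\mathcal G^k_{\tau_k(r)}$-measurable, the process $v\mapsto g(X_r)\one_{J_r}(v)$ is $\mathcal G^k$-predictable. By the stochastic Fubini theorem,
\[
\int_0^sg(X_r)\Delta_k(r)\,dr=\int_0^\infty H_v\,dW_k(v),\qquad H_v=\int_0^sg(X_r)\one_{J_r}(v)\,dr .
\]
For $r\le r'$ we have $\tau_k(r')\ge\tau_k(r)+\lambda(r'-r)$. The length of $J_r\cap J_{r'}$ is thus at most $(|\delta_k(r)|-\lambda(r'-r))^+$, and
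\[
\int_0^\infty H_v^2\,dv\le2\|g\|_\infty^2\int_0^s\!\!\int_r^\infty\big(|\delta_k(r)|-\lambda(r'-r)\big)^+dr'\,dr=\frac{\|g\|^2_\infty}{\lambda}\int_0^s\delta_k(r)^2\,dr .
\]
The Burkholder--Davis--Gundy and Minkowski inequalities conclude.
\end{proof}

\begin{proposition}\label{smooth}
Suppose that $|b|\le K$, that $\beta_k\ge\lambda$ for all $k$, and that $\nabla b$ is bounded and Lipschitz. For any two trajectories and any $q\ge2$,
\begin{equation}\label{stab}
\sup_{s\le T}\|\delta(s)\|_q\le C\,\mathop{\rm ess\,sup}_{s\le T}\big(\|\Lambda'(s)-b(X_s)\|_q+\|\tilde\Lambda'(s)-b(\tilde X_s)\|_q\big).
\end{equation}
Moreover, (\ref{tc}) has a strong solution $\Lambda^b$, and every solution is equal to it.
\end{proposition}

\begin{remark}
Here the vectors $\zeta_k$ need not span $\R^n$.
\end{remark}

\begin{proof}
Expanding $b$ around $X$ and around $\tilde X$, and using (\ref{XX}), we get
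\[
b(X)-b(\tilde X)=\sum_k\big(\partial_kb(\tilde X)\tilde\Delta_k-\partial_kb(X)\Delta_k\big)+\rho,\qquad|\rho|\le C(|\Delta|^2+|\tilde\Delta|^2+|\delta^\gamma|).
\]
By (\ref{bdg}), $\|\rho(s)\|_q\le C\|\delta(s)\|_q$. Let $\varepsilon$ be the supremum on the right of (\ref{stab}). Lemma \ref{fubini} gives
\[
\|\delta(s)\|_q^2\le C\varepsilon^2+C\int_0^s\|\delta(r)\|_q^2\,dr,
\]
and (\ref{stab}) follows from Gronwall's lemma.

In the natural filtration, define $\Lambda^j$ by $(\Lambda^j)'(s)=b(X^j_{\lfloor js\rfloor/j})$. This is a trajectory by point 1 of Lemma \ref{elem}. By (\ref{bdg}), $\|(\Lambda^j)'(s)-b(X^j_s)\|_2\le Cj^{-1/2}$. Hence $\Lambda^j(s)$ is Cauchy in $L^2$ for each $s$. The paths are $K$-Lipschitz, so a subsequence converges a.s., locally uniformly. The limit satisfies (\ref{tc}) and is a trajectory by point 2 of Lemma \ref{elem}.

A strong solution remains a solution in any compatible filtration. Uniqueness therefore follows from (\ref{stab}).
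\end{proof}

\subsection{An estimate which involves only first derivatives}

From now on the $\zeta_k$ span $\R^n$, and $p=2n+2$. Let $\mathcal C$ be the convex set of smooth functions $b$ such that $\nabla b$ has compact support and
\[
|b|\le K,\qquad\beta_k\ge\lambda\ \text{ for all }k,\qquad\|\nabla b\|_{L^p(\R^n)}\le K .
\]

\begin{proposition}\label{uniform}
There is a constant $C$, depending only on $T$, $K$, $\lambda$ and the $\zeta_k$, such that for all $b^0,b^1\in\mathcal C$ and $s\le T$,
\[
E|\Lambda^{b^1}(s)-\Lambda^{b^0}(s)|\le C\|b^1-b^0\|_\infty .
\]
\end{proposition}

Set $f=b^1-b^0$. By (\ref{stab}), the map $a\mapsto\Lambda^{b^0+af}(s)$ is continuous from $[0,1]$ into $L^1$. It is therefore enough to bound its upper right Dini derivative. We fix $b=b^0+af$ with $a<1$, take $\Lambda=\Lambda^b$ and $\tilde\Lambda=\Lambda^{b+hf}$, and prove that
\begin{equation}\label{dini}
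\limsup_{h\downarrow0}h^{-1}E|\delta(s)|\le C\|f\|_\infty .
\end{equation}

We use two notations whose implicit constants \emph{may} depend on all the derivatives of $b$ and $f$. A process is $O(h^c)$ if each of its $L^q$ norms is bounded by a multiple of $h^c$, uniformly on $[0,T]$. We write $U\approx U'$ if $\sup_{s\le T}\|U_s-U'_s\|_2=o(h)$. All integrals run over $[0,s]$, and $C_b^\infty$ is the set of smooth functions which are bounded together with all their derivatives.

By (\ref{stab}) and (\ref{bdg}),
\[
\delta=O(h),\qquad\Delta_k=O(h^{1/2}),\qquad\tilde\Delta_k=O(h^{1/2}).
\]
Stochastic calculus is done in the filtration $(\F_{m(s)})$, where the $M_k$ are orthogonal martingales with brackets $m_k$. For almost every $s$, the derivative $m'_k$ equals $\tau'_k$ or $\tilde\tau'_k$. Thus
\begin{equation}\label{mprime}
\lambda\le m'_k\le K,\qquad m'_k=\beta_k(\bar X)+O(h^{1/2}).
\end{equation}
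Two lemmas identify the terms of order $h$.

\begin{lemma}\label{second}
For $g\in C_b^\infty$,
\[
\int g(\bar X)\big(\Delta_i\Delta_k-\tilde\Delta_i\tilde\Delta_k\big)\,dr\approx-\one_{\{i=k\}}\int g(\bar X)\,\delta_k\,dr .
\]
\end{lemma}

\begin{proof}
Set
\[
R=g(X)\big(\Delta_i\Delta_k-\one_{\{i=k\}}(m_k-\tau_k)\big),
\]
and define $\tilde R$ in the same way from $\tilde\Lambda$. Replacing $g(X)$ or $g(\tilde X)$ by $g(\bar X)$ changes these processes by $O(h^{3/2})$. Also, $(m_k-\tau_k)-(m_k-\tilde\tau_k)=-\delta_k$. By symmetry, it suffices to prove that $\int R\,dr\approx0$.

Let $r<r'$ and $B=\{m(r)\le\tau(r')\}$. By Lemma \ref{elem}, $R_r\one_B$ is $\F_{\tau(r')}$-measurable. By (\ref{os}), $E[R_{r'}|\F_{\tau(r')}]=0$. Hence
\[
|E[R_rR_{r'}]|\le\|R_r\|_4\,\|R_{r'}\|_4\,P(B^c)^{1/2}.
\]
Now $R=O(h)$, and $B^c\subset\{|\delta(r)|>\lambda(r'-r)\}$ has a probability which tends to $0$ with $h$. By dominated convergence, $\int_0^T\!\int_0^T|E[R_rR_{r'}]|\,dr\,dr'=o(h^2)$.
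\end{proof}

\begin{lemma}\label{first}
For $g\in C_b^\infty$,
\[
\int g(\bar X)(\tilde\Delta_k-\Delta_k)\,dr\approx\int\frac g{\beta_k}(\bar X)\,\delta_k\,dM_k+\int\partial_kg(\bar X)\,\delta_k\,dr .
\]
\end{lemma}

\begin{proof}
Introduce the corrector
\[
A=\int_{\tilde\tau_k}^{\tau_k}(W_k(v)-M_k)\,dv=\int_{\tilde\tau_k}^{\tau_k}W_k(v)\,dv-\delta_kM_k .
\]
By (\ref{bdg}), $A=O(h^{3/2})$. The second expression shows that $A$ is a semimartingale, with
\[
dA=(\tilde\Delta_k\tilde\tau'_k-\Delta_k\tau'_k)\,dr-\delta_k\,dM_k .
\]
In the rest of the proof, functions are evaluated at $\bar X$. By (\ref{XX}), $\tau'_k=\beta_k-\sum_i\partial_i\beta_k\,\Delta_i+O(h)$, and likewise for $\tilde\tau_k'$. Therefore
\[
dA=\Big(\beta_k(\tilde\Delta_k-\Delta_k)+\sum_i\partial_i\beta_k\,(\Delta_i\Delta_k-\tilde\Delta_i\tilde\Delta_k)+O(h^{3/2})\Big)dr-\delta_k\,dM_k .
\]
Let $c=g/\beta_k$ and apply the product rule to $c(\bar X)A$. Both this product and $\int A\,d(c(\bar X))$ are $O(h^{3/2})$. By (\ref{mprime}),
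\[
\langle c(\bar X),A\rangle=-\int\partial_kc\,\delta_k\,m'_k\,dr\approx-\int\beta_k\,\partial_kc\,\delta_k\,dr .
\]
By Lemma \ref{second},
\[
\int c\,dA\approx\int g\,(\tilde\Delta_k-\Delta_k)\,dr-\int c\,\partial_k\beta_k\,\delta_k\,dr-\int c\,\delta_k\,dM_k .
\]
The sum of the last two displayed quantities is $\approx0$. Since $\beta_k\partial_kc+c\,\partial_k\beta_k=\partial_kg$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{uniform}]
In this proof, constants $C$ depend only on $T$, $K$, $\lambda$ and the $\zeta_k$. Functions are evaluated at $\bar X$ unless stated otherwise.

\emph{Step 1: the linearized equation.} By (\ref{XX}) and Taylor's formula,
\[
\delta'=\sum_k\partial_kb\,(\tilde\Delta_k-\Delta_k)+\frac12\sum_{i,k}\partial_i\partial_kb\,(\Delta_i\Delta_k-\tilde\Delta_i\tilde\Delta_k)+(\nabla b)\,\delta^\gamma-hf(\tilde X)+O(h^{3/2}).
\]
Define square matrices of size $d+n$ by $G_k\delta=\delta_k\,\partial_kb$ for $1\le k\le d$, and $G_0\delta=(\nabla b)\delta^\gamma$. Let $\Psi\in C_b^\infty$ be a matrix-valued function. Lemmas \ref{second} and \ref{first} give
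\begin{align*}
\int\Psi\delta'\,dr\approx{}&\sum_k\int\frac{\Psi G_k}{\beta_k}\,\delta\,dM_k+\sum_k\int\Big(\partial_k(\Psi G_k)-\frac12\Psi\,\partial_kG_k\Big)\delta\,dr\\
&+\int\big(\Psi G_0\delta-h\Psi f(\tilde X)\big)\,dr .
\end{align*}
By It\^o's formula and (\ref{mprime}),
\[
\int d(\Psi(\bar X))\,\delta\approx\sum_k\int\partial_k\Psi\,\delta\,dM_k+\int\Big(F\cdot\nabla\Psi+\frac12\sum_k\beta_k\partial_k^2\Psi\Big)\delta\,dr .
\]
As $\delta$ has finite variation and $\delta(0)=0$, adding these relations gives
\begin{equation}\label{V}
\Psi(\bar X)\delta\approx V:=\sum_k\int S_k\delta\,dM_k+\int\big(B\delta-h\Psi f(\tilde X)\big)\,dr,
\end{equation}
where $S_k=\partial_k\Psi+\Psi G_k/\beta_k$ and
\[
B=\frac12\sum_k\partial_k\big(\beta_k\partial_k\Psi+\Psi G_k\big)+\frac12\sum_k\big(\partial_k\Psi\,G_k-\partial_k\beta_k\,\partial_k\Psi\big)+F\cdot\nabla\Psi+\Psi G_0 .
\]

\emph{Step 2: removal of the second derivatives.} Only the first sum in $B$ contains second derivatives. By Lemma \ref{ell}, we can choose $\Psi=I+u$ so that this term, with its factor $\frac12$, equals $\mu u$, where
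\[
\mu\le C,\qquad|u|\le\tfrac12,\qquad\|\nabla u\|_{L^p}\le C .
\]
With $w=1+|\nabla b|^2+|\nabla u|^2$, we then have $|B|+\sum_k|S_k|^2\le Cw$. Moreover, $|\delta|\le2|V|+2|R|$, where $R=\Psi(\bar X)\delta-V\approx0$.

Let $D_s=\exp(-C_1\int_0^sw(\bar X)\,dr)$. If $C_1$ is large enough, depending only on the constants $C$, It\^o's formula and (\ref{V}) give
\[
E[D_s|V_s|^2]\le C\,E\int_0^s\big(h^2\|f\|_\infty^2+w(\bar X)|R|^2\big)\,dr\le Ch^2\|f\|_\infty^2+o(h^2).
\]
The last inequality holds because $w$ is a bounded function which does not depend on $h$.

\emph{Step 3: removal of the weight.} By (\ref{mprime}), $\bar X$ is an It\^o process with bounded drift, whose diffusion matrix $\sum_km'_k\zeta_k\zeta_k^\top$ is bounded and uniformly positive definite. For such a process, Krylov's estimate (Krylov (1980), Chapter 2) states that, for $g\ge0$ and $r\le r'\le T$,
\[
E\Big[\int_r^{r'}g(\bar X_s)\,ds\,\Big|\,\F_{m(r)}\Big]\le C(r'-r)^{1/(n+1)}\|g\|_{L^{n+1}} .
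\]
We apply it to $g=w-1$, whose $L^{n+1}$ norm is at most $C$ since $p=2n+2$. We can thus divide $[0,T]$ into at most $C$ intervals, on each of which the conditional expectation of the remaining part of $C_1\int w(\bar X)\,dr$ never exceeds $\frac12$. By Khasminskii's lemma, each interval contributes a factor at most $2$ to $E[D_T^{-1}]$. Hence $E[D_T^{-1}]\le C$, and
\[
E|\delta(s)|\le2E[D_s|V_s|^2]^{1/2}E[D_s^{-1}]^{1/2}+o(h)\le Ch\|f\|_\infty+o(h).
\]
This is (\ref{dini}).
\end{proof}

\subsection{Proof of Theorem \ref{strong}}

The following lemma provides both uniqueness and localization.

\begin{lemma}\label{law}
Let $b$ and $\tilde b$ be bounded and continuous, with speeds bounded below by $\lambda$, and equal on an open set $O$ containing $x$. Let $X$ be a strong solution for $b$ and $\tilde X$ any solution for $\tilde b$, with the same $W$. Then $X=\tilde X$ a.s.\ up to the exit time from $O$.
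\end{lemma}

\begin{proof}
By Proposition \ref{sampling} and L\'evy's theorem, the processes $B_k=\int\beta_k(X)^{-1/2}\,d(W_k(\tau_k))$ are independent Brownian motions, and
\[
dX=\sum_k\zeta_k\beta_k(X)^{1/2}\,dB_k+F(X)\,ds .
\]
The coefficients are bounded and continuous, and the diffusion matrix is uniformly positive definite. Such an equation has a unique solution in law (Stroock and Varadhan (1979), Chapter 7). Uniqueness in law of $X$ implies uniqueness in law of the pair $(X,B)$ (Cherny (2002)).

Let $\theta$ be the minimum of $T$ and of the exit time from $O$. By localization of well-posed martingale problems (Ethier and Kurtz (1986), Section 4.6), the law of $(X,B)$ stopped at $\theta$ depends only on the restriction of $b$ to $O$. This stopped pair determines $\tau(\theta)$ and each $W_k$ on $[0,\tau_k(\theta)]$. By points 3 and 4 of Lemma \ref{elem}, the remaining increments of the $W_k$ are independent Brownian motions, independent of the stopped pair.

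The same applies to $\tilde X$. Hence $(W,X_{\cdot\wedge\theta})$ and $(W,\tilde X_{\cdot\wedge\tilde\theta})$ have the same law. Since $X$ is strong, this law is carried by the graph of a measurable function of $W$. The two stopped processes are therefore equal a.s., and $T$ is arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{strong}]
Suppose first that $b$ is constant outside a ball. For $K$ large enough, its mollifications $b^j$ belong to $\mathcal C$, and they converge to $b$ uniformly. By Proposition \ref{uniform}, $\Lambda^{b^j}(s)$ is Cauchy in $L^1$ for each $s$. As in the proof of Proposition \ref{smooth}, a subsequence converges to a strong solution.

In general, take smooth cutoff functions $\chi_j$, with values in $[0,1]$ and compact support, equal to $1$ on the ball of center $x$ and radius $j$. The coefficient $\chi_jb+(1-\chi_j)b(x)$ has a strong solution. By Lemma \ref{law}, the $j$-th solution agrees with the following ones until it leaves the $j$-th ball. Since $b$ is bounded, these exit times tend to infinity. The limit is a strong solution for $b$, by point 2 of Lemma \ref{elem}. Uniqueness is Lemma \ref{law} with $O=\R^n$.
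\end{proof}

\section{Existence of optimal tactics}

Let $\mathbb A\subset\,]0,\infty[^d$ be a non empty compact convex set of speeds, and let $c:\mathbb A\to\R$ be continuous and strongly convex. Let $\ell$ and $g$ be bounded Lipschitz functions on $\R^d$. For a tactic $(\tau,\theta)$ with Lipschitz paths and $\tau'\in\mathbb A$ a.e., set $X=x+(W_k(\tau_k))_{k\le d}$ and
\[
J(\tau,\theta)=E\Big[\int_0^\theta e^{-s}\big(\ell(X_s)-c(\tau'(s))\big)\,ds+e^{-\theta}g(X_\theta)\one_{\{\theta<\infty\}}\Big].
\]

\begin{theorem}\label{markov}
For every $d$ and every $x$, there is a tactic of the natural filtration which maximizes $J$ over the tactics of all compatible filtrations.
\end{theorem}

\begin{proof}
\emph{Step 1: the optimal feedback.} Let $v$ be the value function of the problem of control and stopping with the same rewards, for the dynamics $dX_k=\alpha_k^{1/2}dB_k$, $\alpha\in\mathbb A$, in weak formulation. By Proposition \ref{sampling}, each tactic defines such a control. Hence $J\le v(x)$.

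It is classical (Krylov (1980), Lions (1983)) that $v$ is bounded and Lipschitz, that $v\ge g$, and that in the open set $O=\{v>g\}$ it is a viscosity solution of
\[
v=\ell+H(\partial_1^2v,\dots,\partial_d^2v),\qquad H(y)=\max_{\alpha\in\mathbb A}\big(\tfrac12\alpha\cdot y-c(\alpha)\big).
\]
Here $\partial_k$ is the $k$-th partial derivative. By strong convexity, the maximizer $\hat\alpha(y)$ is unique and Lipschitz in $y$, and $\nabla H=\hat\alpha/2$.

The equation is convex and uniformly elliptic, and $v-\ell$ is Lipschitz. The Evans--Krylov--Caffarelli theorem (Caffarelli and Cabr\'e (1995), Chapters 6 and 8) gives $v\in C^{2,a}_{\rm loc}(O)$ for some $a>0$. The difference quotients of $v$ then solve linear uniformly elliptic equations with bounded right-hand sides, whose coefficients are uniformly H\"older on compact subsets of $O$. Interior $L^p$ estimates yield $v\in W^{3,p}_{\rm loc}(O)$ for every finite $p$. Thus
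\[
\beta=\hat\alpha(\partial_1^2v,\dots,\partial_d^2v)\in W^{1,p}_{\rm loc}(O).
\]

\emph{Step 2: the tactic.} If $x\notin O$, then $\theta=0$ is optimal. Otherwise, exhaust $O$ by increasing relatively compact open sets $O_j\ni x$. Fix $\alpha^0\in\mathbb A$ and smooth cutoff functions $\chi_j$, with values in $[0,1]$ and compact support in $O$, equal to $1$ on $O_j$. Theorem \ref{strong} gives a strong solution $(\tau^j,X^j)$ for the speeds $\chi_j\beta+(1-\chi_j)\alpha^0$, with $F=0$ and with the canonical basis as $(\zeta_k)$.

Let $\theta_j$ be the exit time of $X^j$ from $O_j$. By Lemma \ref{law}, these solutions are consistent and $\theta_j$ increases to a limit $\theta$. By Lemma \ref{elem},
\[
\tau(s)=\lim_j\big(\tau^j(s\wedge\theta_j)+(s-\theta_j)^+\alpha^0\big)
\]
is a strategy of the natural filtration. Its speed is $\beta(X)$ before $\theta$, and $\theta$ is the exit time of $X$ from $O$. Hence $(\tau,\theta)$ is a tactic. It\^o's formula gives
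\[
v(x)=E\Big[\int_0^{\theta_j}e^{-s}\big(\ell(X_s)-c(\tau'(s))\big)\,ds+e^{-\theta_j}v(X_{\theta_j})\Big].
\]
Let $j\to\infty$. Since $v$ is bounded and equals $g$ on $\partial O$, we obtain $v(x)=J(\tau,\theta)$.
\end{proof}

\begin{remark}
The reward of Theorem \ref{noopt} is path dependent, while Theorem \ref{markov} uses a strongly convex cost and speeds bounded below. We do not decide the intermediate case of a Markovian reward with free speeds and $d\ge3$. Nor do we know whether Theorem \ref{strong} holds for H\"older coefficients.
\end{remark}

\appendix

\section{An elliptic estimate}

We keep the notation of the proof of Proposition \ref{uniform}. Matrices carry the operator norm.

\begin{lemma}\label{ell}
There are constants $\mu$ and $C$, depending only on $K$, $\lambda$ and the $\zeta_k$, with the following property. For each $b\in\mathcal C$, the equation
\[
\mu u=\frac12\sum_k\partial_k\big(\beta_k\partial_ku+(I+u)G_k\big)
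\]
has a matrix-valued solution $u\in C_b^\infty$ such that $|u|\le\frac12$ and $\|\nabla u\|_{L^p}\le C$.
\end{lemma}

\begin{proof}
The matrix $a=\frac12\sum_k\beta_k\zeta_k\zeta_k^\top$ is bounded and uniformly positive definite. By Morrey's inequality, its modulus of continuity is controlled by $K$. The $L^p$ theory of equations in divergence form (see Dong and Kim (2010)) then provides $\mu_0$ and $C$, depending only on these data, such that the following holds. For $\mu\ge\mu_0$ and $f\in L^p(\R^n;\R^n)$, the equation
\[
\mu y-{\rm div}(a\nabla y)={\rm div}\,f
\]
has a unique solution $y\in W^{1,p}(\R^n)$, and
\[
\mu^{1/2}\|y\|_{L^p}+\|\nabla y\|_{L^p}\le C\|f\|_{L^p}.
\]
By the Gagliardo--Nirenberg inequality, $\|y\|_\infty\le C\mu^{-\kappa}\|f\|_{L^p}$, where $\kappa=\frac12(1-n/p)>0$.

Given a bounded measurable $u$, let $\Theta u$ be obtained by solving this equation, entry by entry, with right-hand side $\frac12\sum_k\partial_k((I+u)G_k)$. Since $\|G_k\|_{L^p}\le C$,
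\[
\|\Theta u\|_\infty\le C\mu^{-\kappa}(1+\|u\|_\infty),\qquad\|\Theta u-\Theta u'\|_\infty\le C\mu^{-\kappa}\|u-u'\|_\infty .
\]
For $\mu$ large enough, $\Theta$ is a contraction of the ball $\{\|u\|_\infty\le\frac12\}$. Its fixed point solves the required equation and satisfies $\|\nabla u\|_{L^p}\le C$. In particular, $u$ is H\"older continuous. As $b\in C_b^\infty$, repeated use of the interior Schauder estimates on unit balls gives $u\in C_b^\infty$.
\end{proof}

\end{document}
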